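\documentclass[12pt,onecolumn]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Det}{{\rm Det}\,}
\begin{document}

\begin{center}
{\large\bf Exact range of the lepton Yukawa invariant, and invariants independent of the seesaw parameters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The one-loop renormalization group invariant $I^l$ of the lepton Yukawa matrices depends on unknown parameters in the type-I seesaw model. We find its exact range for any spectrum of three right-handed neutrinos, and optimal bounds when the imaginary part of the Casas--Ibarra matrix is limited. For Dirac neutrinos we show that $I^l<0.89$ for every value of the lightest mass. Present data give $I^q=1.34\pm0.05$ for the quark invariant, so $I^l=I^q$ is excluded in that case. We then classify the invariants of the seesaw model that contain neither the Casas--Ibarra matrix nor the heavy masses. With one Higgs doublet, exactly one independent invariant of this kind involves leptons, and we construct it. In the supersymmetric seesaw model, two combinations of lepton masses and mixings are conserved up to $O(y_\tau^2)$ at every loop order, for arbitrary neutrino Yukawa couplings.
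\end{abstract}

\section{Introduction}

A theory of flavor would fix the Yukawa couplings far above the energies at which they are measured. Quantities that do not run allow a direct comparison of the two scales. Harrison, Krishnan and Scott found such quantities in the standard model (SM) at one loop \cite{HKS}. One of them, $I^q$, is of order one despite the quark mass hierarchy. Tsuyuki evaluated its lepton counterpart $I^l$ and asked whether $I^l=I^q$ is possible \cite{Tsuyuki}. For Dirac neutrinos the equality was allowed in the inverted hierarchy, with a lightest mass between 3.0 and 8.8 meV.

The Majorana case was left incomplete. Reference \cite{Tsuyuki} took degenerate right-handed neutrinos and examined the Casas--Ibarra matrix $R$ \cite{CI} numerically in a bounded region. The set of possible values of $I^l$ was not determined, and the dependence on $R$ prevents $I^l$ from being inferred from data. Moreover, the construction fails in two-Higgs-doublet models and in the minimal supersymmetric SM (MSSM) \cite{HKS,Tsuyuki}.

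Other work does not settle these points. The ratios $(m_\nu)_{\alpha\beta}^2/[(m_\nu)_{\alpha\alpha}(m_\nu)_{\beta\beta}]$ are conserved below the seesaw scale \cite{CK,HT}, but generic neutrino Yukawa couplings make them run. References \cite{FMS,WYZ} give evolution equations for basis-independent quantities. Holomorphy has been used to construct all-loop invariants of the MSSM couplings \cite{RS}, and neutrino observables insensitive to diagonal field rescalings \cite{Chen}. Zhang obtained the running of $\Det m_\nu$ between seesaw thresholds \cite{Zhang}, which we will use.

In this paper we find the full range of $I^l$ for arbitrary heavy masses and arbitrary $R$, and we derive what $I^l=I^q$ requires of them. We also show that the Dirac window is closed by present data. Finally, we determine which invariants of the seesaw model are free of its unknown parameters, in the SM and in the two extensions where $I^l$ is not conserved.

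\section{Renormalization group invariants}

We use the Lagrangian
\begin{align}
-\mathcal L={}&\overline{u_R}Y_u\Phi^{c\dag}Q_L+\overline{d_R}Y_d\Phi^\dag Q_L+\overline{\nu_R}Y_\nu\Phi^{c\dag}L_L+\overline{l_R}Y_l\Phi^\dag L_L\notag\\
&+\tfrac12\overline{\nu_R}M\nu_R^c+{\rm H.c.},
\end{align}
with $M=0$ for Dirac neutrinos, and write $\alpha_f=Y_f^\dag Y_f$. All light fermions are assumed to be massive. For a $3\times3$ matrix $X$ with eigenvalues $0<\xi_1\le\xi_2\le\xi_3$, define
\begin{align}
I[X]=(\Det X)^{-2/3}\frac{\Tr X}{\Tr X^{-1}}=\frac{e_3^{1/3}}{F},\qquad F=\frac{e_2}{e_1},\label{eI}
\end{align}
where $e_k$ are the elementary symmetric polynomials of the $\xi_i$. The invariants of Refs.~\cite{HKS,Tsuyuki} are $I^q=I[\alpha_u\alpha_d]$ and $I^l=I[\alpha_\nu\alpha_l]$.

We need two properties of $F$. First, it is homogeneous of degree one and increases with each eigenvalue, because
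\begin{align}
\frac{\partial F}{\partial\xi_1}=\frac{\xi_2^2+\xi_2\xi_3+\xi_3^2}{e_1^2}>0,\label{emono}
\end{align}
and similarly for $\xi_2,\xi_3$. Second, with $\bar\xi=\sqrt{\xi_1\xi_3}$,
\begin{align}
e_1(F-\xi_2)=\bar\xi^2-\xi_2^2,\qquad e_1(F-\bar\xi)=(\xi_2-\bar\xi)(\xi_1+\xi_3-\bar\xi).\label{ebetween}
\end{align}
Hence $F$ lies strictly between $\xi_2$ and $\bar\xi$ unless these are equal, in which case $I[X]=1$.

The running couplings at $M_Z$ obtained in Ref.~\cite{AHS} from the 2024 Particle Data Group input are
\begin{align}
y_u&=7.04(15)\times10^{-6},& y_c&=3.56(6)\times10^{-3},& y_t&=0.967(4),\notag\\
y_d&=1.54(2)\times10^{-5},& y_s&=3.06(4)\times10^{-4},& y_b&=1.630(9)\times10^{-2}.\notag
\end{align}
Each trace in $I^q$ is given by a single term to better than $10^{-3}$. With $|V_{ud}|^2=0.949$ and $|V_{tb}|^2=0.998$,
\begin{align}
I^q\simeq\left(\frac{y_uy_ty_dy_b}{y_c^2y_s^2}\right)^{2/3}\frac{|V_{tb}|^2}{|V_{ud}|^2}=1.34\pm0.05,\label{eiq}
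\end{align}
where the errors are treated as uncorrelated. We use the $3\sigma$ limit $I^q\ge1.19$ below. It relies on the 2024 errors, which are much smaller than those of earlier editions.

\section{Dirac neutrinos}\label{sD}

In the charged lepton mass basis, let $\alpha_\nu\propto U\,{\rm Diag}[x_1,x_2,x_3]\,U^\dag$, where $U$ is the lepton mixing matrix. Dirac neutrinos have $x_i\propto m_i^2$. We also treat $x_i\propto m_i$, which is needed in the next section, and call the resulting invariant $I_0^l$. We allow all parameters in the region
\begin{align}
&0.27\le s_{12}^2\le0.35,\quad 0.020\le s_{13}^2\le0.025,\quad 0.42\le s_{23}^2\le0.60,\notag\\
&1/38\le\Delta m_{21}^2/|\Delta m_{31}^2|\le0.035,\label{ebox}
\end{align}
which contains the $3\sigma$ ranges of Ref.~\cite{NuFit}. The lightest mass is unrestricted.

Replace $m_e$ by $m_\mu$ in $\Tr[\alpha_\nu\alpha_l]$, and keep only the electron terms in $\Tr[(\alpha_\nu\alpha_l)^{-1}]$. Both steps increase the ratio, so
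\begin{align}
I[\alpha_\nu\alpha_l]\le\left(\frac{m_em_\tau}{m_\mu^2}\right)^{2/3}
\frac{\sum_iw_ix_i}{(x_1x_2x_3)^{2/3}\sum_iu_i/x_i}.\label{eup}
\end{align}
Here $u_i=|U_{ei}|^2$, $w_i=\epsilon+(1-\epsilon)|U_{\tau i}|^2$ and $\epsilon=m_\mu^2/m_\tau^2<0.0035$. The prefactor is below 0.187 \cite{AHS}. In the region (\ref{ebox}) we have $\sum_iw_i\le1.007$ and $0.39\le w_3\le0.57$.

\begin{enumerate}
\item Normal hierarchy (NH)\\
Normalize the $x_i$ to $(y,1,r)$, with $y\le1\le r$. Then $\sum_iw_ix_i\le0.437+0.57r$. Since $u_1^2u_2=c_{13}^6c_{12}^4s_{12}^2\ge0.133$, the inequality of arithmetic and geometric means gives
\begin{align}
y^{2/3}(u_1/y+u_2)\ge3(u_1^2u_2/4)^{1/3}>0.964.\notag
\end{align}
Therefore
\begin{align}
I[\alpha_\nu\alpha_l]<\frac{0.187}{0.964}\,\frac{0.437+0.57r}{r^{2/3}}.
\end{align}
The right-hand side is convex in $\ln r$, so it is largest at an end of the allowed interval. We have $r\le38$ for $x_i\propto m_i^2$ and $r\le\sqrt{38}$ for $x_i\propto m_i$. This gives $I^l<0.38$ and $I_0^l<0.23$.

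\item Inverted hierarchy (IH)\\
Normalize the $x_i$ to $(x_1,1,z^3)$, with $1/1.035\le x_1\le1$ and $z\le1$. Equation (\ref{eup}) gives
\begin{align}
I[\alpha_\nu\alpha_l]<0.187\,(1.035)^{2/3}\,\frac{0.617z+0.39z^4}{0.02+0.98z^3}.
\end{align}
The last fraction is below 4.61. Indeed $z^4\le z^3$, and the same mean inequality gives
\begin{align}
4.61(0.02+0.98z^3)-0.39z^3=0.0461+0.0461+4.1278z^3>0.618z.\notag
\end{align}
Thus $I^l<0.89$ and $I_0^l<0.89$.
\end{enumerate}

Comparison with Eq.~(\ref{eiq}) excludes $I^l=I^q$ for Dirac neutrinos in both hierarchies. No cosmological mass limit has been used.

\section{Majorana neutrinos}\label{sM}

We now take three right-handed neutrinos with masses $M_1\le M_2\le M_3$. Up to a phase, the light mass matrix is $m_\nu=v^2\kappa$, where
\begin{align}
\kappa=Y_\nu^TM^{-1}Y_\nu,\qquad Y_\nu=\sqrt M\,R\,\sqrt m\,U^\dag/v,\qquad R^TR=1,
\end{align}
and $m={\rm Diag}[m_1,m_2,m_3]$ \cite{CI}. All parameters are taken at one scale $\mu\ge M_3$. We relate them to low energy data at the end of this section. A hat denotes division by the geometric mean of three numbers, as in $\hat M_I=M_I/(M_1M_2M_3)^{1/3}$.

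\subsection{The exact range}

Let $k_1\le k_2\le k_3$, not all equal, be the singular values of
\begin{align}
K=Y_l^*\kappa Y_l^\dag,\qquad K_{\alpha\beta}\propto m_\alpha(m_\nu)_{\alpha\beta}m_\beta\quad(\alpha,\beta=e,\mu,\tau).
\end{align}
\emph{As $R$ varies at fixed light and heavy masses and fixed $U$, the values of $I^l$ are exactly those in the interval}
\begin{align}
\frac1{\hat M_3\hat k_3}<I^l<\frac1{\hat M_1\hat k_1}.\label{erange}
\end{align}

To prove this, put $C=Y_\nu Y_l^\dag$, so that
\begin{align}
K=C^TM^{-1}C.\label{eK}
\end{align}
If $\sigma_1\le\sigma_2\le\sigma_3$ are the singular values of $C$, the eigenvalues of $\alpha_\nu\alpha_l$ are $\xi_i=\sigma_i^2$. Rescale $M$ and $C$ so that $\Det M=|\Det K|=1$. Then $e_3=1$ and $I^l=1/F$.

For invertible $3\times3$ matrices $A$ and $B$, the largest singular value of $AB$ is at least $\sigma_i(A)\sigma_{4-i}(B)$. This standard fact follows by counting dimensions. The matrix $B$ stretches an $i$-dimensional subspace by at least $\sigma_{4-i}(B)$, and the image must intersect the $(4-i)$-dimensional subspace that $A$ stretches by at least $\sigma_i(A)$.

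Apply this to $K=C^T(M^{-1}C)$, using $\sigma_j(M^{-1}C)\ge\sigma_j/\hat M_3$. Apply it in the same way to $K^{-1}=C^{-1}[M(C^T)^{-1}]$. The result is
\begin{align}
\hat M_1\hat k_1\le\sigma_2^2\le\hat M_3\hat k_3,\qquad
\hat M_1\hat k_1\le\sigma_1\sigma_3\le\hat M_3\hat k_3.
\end{align}
By Eq.~(\ref{ebetween}), either $F$ lies strictly between $\sigma_2^2$ and $\sigma_1\sigma_3$, or $F=1$. Since $\hat M_1\hat k_1<1<\hat M_3\hat k_3$, the inequalities (\ref{erange}) hold in both cases.

Conversely, write $K=W^T\hat kW$ with $W$ unitary and $\hat k$ diagonal. For every complex orthogonal $O$, the matrix $C=\hat M^{1/2}O\hat k^{1/2}W$ solves Eq.~(\ref{eK}) and so defines an allowed $Y_\nu$. Because $O^{-1}=O^T$, it gives
\begin{align}
I^l=\frac{\sum_{I,i}\hat M_I\hat k_i|O_{Ii}|^2}{\sum_{I,i}(\hat M_I\hat k_i)^{-1}|O_{Ii}|^2}.
\end{align}
Let $O$ be a rotation by the imaginary angle $i\theta$ in the 1--2 plane. As $\theta\to\infty$,
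\begin{align}
I^l\to\frac{(\hat M_1+\hat M_2)(\hat k_1+\hat k_2)}{(\hat M_1^{-1}+\hat M_2^{-1})(\hat k_1^{-1}+\hat k_2^{-1})}=\frac1{\hat M_3\hat k_3}.
\end{align}
The same rotation in the 2--3 plane gives the limit $1/(\hat M_1\hat k_1)$. The two families meet at $\theta=0$, so by continuity they cover the whole interval. This completes the proof.

Thus $I^l$ is bounded at fixed nonzero masses, however large $R$ is. The interval is nevertheless wide. Put $\bar m=(m_1m_2m_3)^{1/3}$. Since $k_3\ge|K_{\tau\tau}|$ and $1/k_1\ge|(K^{-1})_{ee}|$, every heavy spectrum allows all values with
\begin{align}
6.5\times10^{-4}\,\frac{\bar m}{|(m_\nu)_{\tau\tau}|}<I^l<8.2\times10^3\;\bar m\,|(m_\nu^{-1})_{ee}|.
\end{align}
The coefficients are $(m_em_\mu/m_\tau^2)^{2/3}$ and $(m_\mu m_\tau/m_e^2)^{2/3}$, rounded inward.

\subsection{Bounded imaginary part of $R$}

We use the parametrization of Ref.~\cite{Tsuyuki}, applied to $Q=RR^\dag$:
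\begin{align}
Q_{IJ}=c\,\delta_{IJ}-(c-1)n_In_J+ia\,\epsilon_{IJK}n_K,\qquad c=\sqrt{1+a^2},
\end{align}
where $\vec n$ is a real unit vector and $a\ge0$. The eigenvalues are $1$ and $c\pm a$, so $a$ is the same as for $R^\dag R$. It vanishes for real $R$. Define
\begin{align}
q_{JK}(p)=p^2-c(\hat M_J+\hat M_K)p+\hat M_J\hat M_K.
\end{align}
\emph{If $p_-$ is the smaller root of $q_{12}$ and $p_+$ is the larger root of $q_{23}$, then}
\begin{align}
I_0^l/p_+\le I^l\le I_0^l/p_-.\label{ebound}
\end{align}
Here $I_0^l$, bounded in Sec.~\ref{sD}, is the value for real $R$ and degenerate heavy masses.

For the proof, note that $\alpha_\nu\alpha_l$ is similar to a multiple of $PH$, where
\begin{align}
P=R^\dag\hat MR,\qquad H=\sqrt m\,U^\dag\alpha_lU\sqrt m.
\end{align}
We have $\Det P=1$ and $I[H]=I_0^l$. The matrix $P$ is similar to $\hat MQ$, and $Q^{-1}=Q^T$. Hence $\Tr P^{\pm1}=\sum_I\hat M_I^{\pm1}Q_{II}$. These two traces fix the characteristic polynomial:
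\begin{align}
\Det(p-P)=\sum_In_I^2\,(p-\hat M_I)\,q_{JK}(p),\qquad\{I,J,K\}=\{1,2,3\}.\label{echar}
\end{align}

The roots of $q_{JK}$ enclose $\hat M_J$ and $\hat M_K$, since $q_{JK}\le0$ at these points. They also increase with both masses, because they are the eigenvalues of $Z\,{\rm Diag}[\hat M_J,\hat M_K]\,Z$, where $Z$ is the positive square root of $\left(\begin{smallmatrix}c&ia\\-ia&c\end{smallmatrix}\right)$. So all roots of the three cubics in Eq.~(\ref{echar}) lie in $[p_-,p_+]$. Outside this interval the cubics have a common sign, and their weighted sum cannot vanish. It follows that $p_-\le P\le p_+$, and therefore
\begin{align}
p_-H\le H^{1/2}PH^{1/2}\le p_+H.
\end{align}
The ordered eigenvalues obey the same inequalities. By Eq.~(\ref{emono}), $p_-F[H]\le F[PH]\le p_+F[H]$, which is Eq.~(\ref{ebound}).

The factors $p_\pm$ are the best possible ones that depend only on $a$ and the heavy masses. For $\vec n=(0,0,1)$, $p_-$ is an eigenvalue of $P$. Choose $H$ to commute with $P$, with its middle eigenvalue on that eigenvector. As the hierarchy of $H$ grows, $F/\xi_2\to1$ for both $H$ and $PH$, so $I^l/I_0^l\to1/p_-$. The choice $\vec n=(1,0,0)$ does the same for $p_+$.

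Equation (\ref{ebound}) shows that $I^l=I^q$ requires $p_-\le I_0^l/I^q$, whatever the Majorana phases are. In particular,
\begin{align}
a+\sqrt{1+a^2}&\ge I^q/I_0^l&&\text{for degenerate heavy masses},\\
M_2M_3/M_1^2&\ge(I^q/I_0^l)^3&&\text{for real }R.
\end{align}
The numerical limits are collected in Table \ref{tres}.

\begin{table}[htb]
\caption{Bounds for running light neutrino parameters in the region (\ref{ebox}), with any lightest mass. The last two rows are necessary conditions for $I^l=I^q\ge1.19$.}
\begin{center}
\begin{tabular}{llcc}\hline\hline
Case&Quantity&NH&IH\\\hline
Dirac&$I^l$&$<0.38$&$<0.89$\\
Majorana, real $R$, degenerate $M$&$I^l$&$<0.23$&$<0.89$\\
Majorana, degenerate $M$&$a$&$>2.4$&$>0.29$\\
Majorana, real $R$&$M_2M_3/M_1^2$&$>138$&$>2.3$\\\hline\hline
\end{tabular}
\end{center}
\label{tres}
\end{table}

\subsection{Relation to low energy data}

Below the lightest threshold, $K$ changes only by an overall factor at one loop (see the Appendix). For a common threshold, the ends of the interval (\ref{erange}) can therefore be evaluated at the weak scale $\mu_0$ with no further approximation.

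For split thresholds, each contribution to $\kappa$ runs with an additional flavor-independent rate $\omega$ once its heavy neutrino has decoupled \cite{AKLRS,Zhang}. We define
\begin{align}
\omega=4\lambda+\tfrac32(g_1^2+g_2^2),\qquad\eta(\mu)=\exp\int_{\mu_0}^\mu\omega\,dt,\qquad dt=\frac{d\ln\mu}{16\pi^2}.\label{eeta}
\end{align}
Here $g_1$ is the hypercharge coupling in the SM normalization, and the quartic potential is $\lambda(\Phi^\dag\Phi)^2$. If terms of order $\alpha_\nu\Delta t$ between the thresholds are negligible, Eq.~(\ref{erange}) holds with the low energy $K$ and with $M_I$ replaced by $\eta(M_I)M_I$. Otherwise the running parameters must be used.

\section{Invariants independent of the seesaw parameters}\label{sN}

The width of the interval (\ref{erange}) shows that light fermion data do not determine $I^l$. We therefore look for invariants of the full seesaw model that depend on $Y_\nu$ and $M$ only through $\kappa$. The statements of this section are proved in the Appendix.

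\subsection{One Higgs doublet}

Put $D_f=\Det\alpha_f$ and $\Delta_q=|\Det(\alpha_u\alpha_d-\alpha_d\alpha_u)|$, which is nonzero in nature. \emph{For any number $n\ge3$ of right-handed neutrinos, the quantity}
\begin{align}
I^\kappa=|\Det\kappa|\;\frac{D_l^{2/3}(D_uD_d)^{1/4}}{\Delta_q}\;g_1^{135/82}\,g_2^{-27/38}\,g_3^{72/7}\label{eik}
\end{align}
\emph{is exactly conserved at one loop above the thresholds.} Neutrinos enter it only through $|\Det\kappa|=m_1m_2m_3/v^6$. The use of $\Delta_q$ and of powers of the gauge couplings follows the Dirac neutrino construction of Ref.~\cite{HKS}.

For three right-handed neutrinos with arbitrary masses, one-loop running and tree-level matching give the constant high energy value
\begin{align}
I^\kappa(\mu\ge M_3)=I^\kappa(\mu_0)\,\eta(M_1)\eta(M_2)\eta(M_3).\label{ematch}
\end{align}
For a common threshold, $\eta$ is fixed by SM running alone. For split thresholds, $Y_\nu$ enters this relation only through the running of $\lambda$.

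There is no other invariant of this type. \emph{Let $f(\kappa,Y_l,Y_u,Y_d,g_i,\lambda)$ be continuously differentiable, basis independent, and conserved at one loop for all $Y_\nu$ and $M$. Then $f=\varphi(I^\kappa;Y_u,Y_d,g_i)$, where for each fixed first argument $\varphi$ is itself an invariant of the quark and gauge couplings. If $f$ depends only on $\kappa$ and $Y_l$, it is constant.} The dependence of $I^l$ on the seesaw parameters is thus shared by every nontrivial invariant of the lepton sector alone.

\subsection{The MSSM and two Higgs doublets}

The answer changes when neutrinos and charged leptons couple to different doublets. Define
\begin{align}
N=Y_l\,\kappa^{-1}Y_l^T,\qquad S_\pm=\frac{\big(\Tr[(NN^\dag)^{\pm1}]\big)^{1/2}}{|\Det N|^{\pm1/3}}.
\end{align}
Since $(N^{-1})_{\alpha\beta}\propto(m_\nu)_{\alpha\beta}/(m_\alpha m_\beta)$, both numbers are functions of the light lepton masses and $U$. \emph{The neutrino Yukawa couplings cancel exactly from the one-loop evolution of $S_\pm$, and}
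\begin{align}
\left|\frac{d\ln S_\pm}{dt}\right|\le\frac{8b}{3}\,y_\tau^2,\label{eS}
\end{align}
\emph{where $b=1$ in the MSSM and $b=1/2$ in the two-doublet model.} In the MSSM this holds above, between and below the seesaw thresholds. In the two-doublet model we claim it only above them.

For $y_\tau\le0.1$, which corresponds to $\tan\beta\lesssim10$, Eq.~(\ref{eS}) limits the change of $S_\pm$ in the MSSM between 1 TeV and $10^{16}$ GeV to about 0.5\%. This is so even if $Y_\nu$ is of order one and has large off-diagonal entries. Threshold corrections from supersymmetry breaking are not included in this statement.

These two quantities are complete. Suppose that a continuously differentiable, basis-independent function of $\kappa$ and $Y_l$ is insensitive to their normalizations, and that its one-loop derivative does not depend on $Y_\nu$. Then it is a function of $S_+$ and $S_-$.

In the supersymmetric seesaw model, the running of $S_\pm$ above the thresholds remains $O(y_\tau^2)$ at every loop order. This also holds with new superfields whose couplings to the lepton doublets or to the right-handed neutrinos depend on the generation. The new fields must not mix with the lepton or Higgs superfields, and $Y_l$ must remain the only coupling that distinguishes the generations of $l_R$.

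Unless the displayed matrix elements are accidentally small, the charged lepton hierarchy gives
\begin{align}
S_-\simeq\left(\frac{m_\mu m_\tau}{m_e^2}\right)^{2/3}\frac{m_{\beta\beta}}{\bar m},\qquad
S_+\simeq\left(\frac{m_\tau^2}{m_em_\mu}\right)^{2/3}\bar m\,|(m_\nu^{-1})_{\tau\tau}|,
\end{align}
where $m_{\beta\beta}=|(m_\nu)_{ee}|$. A high energy prediction for $S_-$ is therefore a sum rule for neutrinoless double beta decay, which can be applied without knowing $R$ or the heavy masses.

\section{Summary}

We have found the exact range (\ref{erange}) of $I^l$ in the seesaw model with three right-handed neutrinos, and the optimal bounds (\ref{ebound}) at a given imaginary part of $R$. With present quark masses, $I^l=I^q$ is excluded for Dirac neutrinos. For Majorana neutrinos it requires a complex $R$ or a heavy mass hierarchy, by the amounts in Table \ref{tres}.

We have also classified the invariants that are free of the unknown seesaw parameters. With one Higgs doublet, $I^\kappa$ is the only independent one that involves leptons. In the MSSM, $S_+$ and $S_-$ carry information on lepton masses and mixings through the seesaw thresholds, with the error bounded by Eq.~(\ref{eS}).

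\appendix
\section*{Appendix: Derivation and completeness of the invariants}

\subsection*{Conservation of $I^\kappa$}

Let a dot denote $d/dt$, and put $T_f=\Tr\alpha_f$ and $T=3T_u+3T_d+T_\nu+T_l$. The one-loop equations above the thresholds are \cite{AKLRS,Zhang}
\begin{align}
\dot Y_f=Y_f\left[\tfrac32(\alpha_f-\alpha_{f'})+\gamma_f\right],\qquad
\dot M=Y_\nu Y_\nu^\dag M+M(Y_\nu Y_\nu^\dag)^T,
\end{align}
where $f'$ is the isospin partner of $f$, and
\begin{align}
\gamma_u&=T-\tfrac{17}{12}g_1^2-\tfrac94g_2^2-8g_3^2,&\gamma_\nu&=T-\tfrac34g_1^2-\tfrac94g_2^2,\notag\\
\gamma_d&=T-\tfrac5{12}g_1^2-\tfrac94g_2^2-8g_3^2,&\gamma_l&=T-\tfrac{15}4g_1^2-\tfrac94g_2^2.\notag
\end{align}
The gauge couplings obey $\dot g_i=b_ig_i^3$ with $b_i=(41/6,-19/6,-7)$. The neutrino contribution to $\dot\lambda$ is $4\lambda T_\nu-2\Tr\alpha_\nu^2$. Differentiating $\kappa=Y_\nu^TM^{-1}Y_\nu$ gives
\begin{align}
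\dot\kappa=\Gamma^T\kappa+\kappa\Gamma,\qquad\Gamma=\tfrac12\alpha_\nu-\tfrac32\alpha_l+\gamma_\nu.\label{ekap}
\end{align}
The determinants therefore evolve as
\begin{align}
\frac{d}{dt}\ln|\Det\kappa|&=T_\nu-3T_l+6\gamma_\nu,\label{edet}\\
\frac{d}{dt}\ln D_l&=3(T_l-T_\nu)+6\gamma_l,\\
\frac{d}{dt}\ln(D_uD_d)&=6(\gamma_u+\gamma_d).
\end{align}
We also use the known equation for the commutator determinant \cite{ADG,HKS},
\begin{align}
\frac{d}{dt}\ln\Delta_q=3(T_u+T_d)+6(\gamma_u+\gamma_d).
\end{align}
Adding these four equations with weights $1$, $2/3$, $1/4$ and $-1$ gives
\begin{align}
-T+6\gamma_\nu+4\gamma_l-\tfrac92(\gamma_u+\gamma_d)=-\tfrac{45}4g_1^2-\tfrac94g_2^2+72g_3^2.
\end{align}
The gauge factors in Eq.~(\ref{eik}) cancel the right-hand side, so $\dot I^\kappa=0$.

Suppose that $j$ of three heavy neutrinos have been integrated out, and include the Weinberg operator in $\kappa$. In the effective theory through dimension five, Eq.~(22) of Ref.~\cite{Zhang} adds exactly $j\omega$ to Eq.~(\ref{edet}). The equations for $Y_{l,u,d}$ keep their form, with $\alpha_\nu$ built from the remaining neutrinos. Hence $d\ln I^\kappa/dt=j\omega$. Since $\kappa$ is continuous at each threshold, integration gives Eq.~(\ref{ematch}).

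Below all thresholds, Eq.~(\ref{ekap}) holds with $\alpha_\nu=0$ and an extra term $\omega\kappa$. The $\alpha_l$ terms then cancel in $K=Y_l^*\kappa Y_l^\dag$, leaving $\dot K=(2\gamma_l+2\gamma_\nu+\omega)K$. This is the property used in Sec.~\ref{sM}.

\subsection*{Uniqueness of $I^\kappa$}

Fix the arguments of $f$. For any positive matrix $h$, the choice $Y_\nu=h^{1/2}$, $M=Y_\nu\kappa^{-1}Y_\nu^T$ reproduces $\kappa$ and has $\alpha_\nu=h$. Any further right-handed neutrinos can be left uncoupled. Thus $\dot f$ is a polynomial in the Hermitian matrix $h$ that vanishes on an open set, and each of its homogeneous parts vanishes.

The quadratic part is $-2(\Tr h^2)\,\partial f/\partial\lambda$, so $f$ is independent of $\lambda$. The linear part says that $f$ is unchanged by
\begin{align}
\kappa&\to e^{2s\Tr h}(e^{sh/2})^T\kappa\,e^{sh/2},\notag\\
Y_l&\to e^{s\Tr h}\,Y_l\,e^{-3sh/2},\qquad Y_{u,d}\to e^{s\Tr h}\,Y_{u,d},\label{eflow}
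\end{align}
for every real $s$ and Hermitian $h$.

Let $SL(3,\mathbb C)\times SL(3,\mathbb C)$ act by $\kappa\to G_1^T\kappa G_1$ and $Y_l\to Y_lG_2$. The elements that preserve $f$ form a closed subgroup. By Eq.~(\ref{eflow}), its Lie algebra contains $(h,-3h)$ for all traceless Hermitian $h$. By basis independence, it contains $(A,A)$ for all $A\in su(3)$. It also contains the commutators $([h,h'],9[h,h'])$, and hence $(A,0)$ and $(0,A)$ separately. Commuting these with $(h,-3h)$ gives all $(h,0)$ and $(0,h)$. So $f$ is invariant under the whole group.

This group brings $\kappa$ and $Y_l$ to multiples of the unit matrix, whose phases are removed by rephasing $L_L$ and $l_R$. Therefore $f$ depends on the leptons only through $|\Det\kappa|$ and $D_l$. We trade these for $I^\kappa$ and $E=D_l(D_uD_d)^{-1/4}$.

Both new variables are unchanged by Eq.~(\ref{eflow}) with $h=1$. At fixed $I^\kappa$ and $E$, the function $f$ is therefore insensitive to a common rescaling of $Y_u$ and $Y_d$. Consequently $T$ drops out of the quark part of $\dot f$, which then contains no lepton traces. We also have $\dot I^\kappa=0$ and
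\begin{align}
\frac{d\ln E}{dt}=6T_l+9(T_u+T_d)+\text{gauge terms}.
\end{align}
The trace $T_l$ can be varied at fixed $D_l$, so $\dot f=0$ forces $\partial f/\partial E=0$. What remains of $\dot f=0$ is the conservation of $\varphi(I^\kappa;Y_u,Y_d,g_i)$ at fixed first argument, as claimed.

If $f$ contains only lepton parameters, it follows that $f$ is a function of $|\Det\kappa|D_l^{2/3}$. Equation (\ref{eflow}) with $h=1$ multiplies this product by $e^{27s}$, so $f$ is constant.

\subsection*{Evolution and completeness of $S_\pm$}

When $\nu_R$ and $l_R$ couple to different doublets, the one-loop equations are \cite{AKLRS}
\begin{align}
\dot Y_l&=Y_l[b(3\alpha_l+\alpha_\nu)+\gamma_l],\qquad\dot Y_\nu=Y_\nu[b(3\alpha_\nu+\alpha_l)+\gamma_\nu],\notag\\
\dot M&=2b\,[Y_\nu Y_\nu^\dag M+M(Y_\nu Y_\nu^\dag)^T],
\end{align}
with new flavor-independent terms $\gamma_{l,\nu}$. Now $\dot\kappa=\Gamma^T\kappa+\kappa\Gamma$ with $\Gamma=b(\alpha_\nu+\alpha_l)+\gamma_\nu$. In the MSSM, the same equations for $Y_l$ and for the total $\kappa$ hold in each effective theory \cite{AKLRS}. The coefficient of $\alpha_\nu$ in $\Gamma$ equals that in $\dot Y_l$, and so
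\begin{align}
\dot N=2b\,(BN+NB^T)+2(\gamma_l-\gamma_\nu)N,\qquad B=Y_lY_l^\dag.
\end{align}
Using $N^T=N$, we obtain
\begin{align}
\frac{d\ln S_\pm}{dt}=\pm4b\left(\frac{\Tr[B(NN^\dag)^{\pm1}]}{\Tr[(NN^\dag)^{\pm1}]}-\frac13\Tr B\right).\label{edS}
\end{align}
The first term in parentheses is a weighted average of $y_e^2$, $y_\mu^2$ and $y_\tau^2$. It differs from their mean by at most $2y_\tau^2/3$, which proves Eq.~(\ref{eS}).

For completeness of $S_\pm$, repeat the argument that led to Eq.~(\ref{eflow}). The generators are now $(h,h)$ and $(A,A)$. Together with rescalings and rephasings, they generate $\kappa\to G^T\kappa G$, $Y_l\to Y_lG$ for every invertible $G$. The choice $G=Y_l^{-1}$ brings $(\kappa,Y_l)$ to $(N^{-1},1)$, and a unitary change of basis diagonalizes $N$. Only the ratios of its singular values remain. They are fixed by $S_\pm$, since $NN^\dag/|\Det N|^{2/3}$ has the characteristic polynomial $x^3-S_+^2x^2+S_-^2x-1$.

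Finally, the superpotential is not renormalized \cite{GSR}. In terms of the anomalous dimensions $\zeta$ of the superfields, we have to all orders
\begin{align}
\dot Y_l&=\zeta_lY_l+Y_l\zeta_L+\zeta_{H_d}Y_l,\qquad\dot Y_\nu=\zeta_\nu Y_\nu+Y_\nu\zeta_L+\zeta_{H_u}Y_\nu,\notag\\
\dot M&=\zeta_\nu M+M\zeta_\nu^T.
\end{align}
The matrix $\zeta_\nu$ cancels from $\dot\kappa$, and $\zeta_L$ then cancels from $\dot N$:
\begin{align}
\dot N=\zeta_lN+N\zeta_l^T+2(\zeta_{H_d}-\zeta_{H_u})N.
\end{align}
So Eq.~(\ref{edS}) holds with $2bB$ replaced by $\zeta_l$. If only $Y_l$ distinguishes the generations of $l_R$, flavor covariance gives $\zeta_l=\zeta_0+Y_l\Xi Y_l^\dag$, where $\zeta_0$ is a number and $\Xi$ is a matrix power series in the couplings. The term $\zeta_0$ drops out of Eq.~(\ref{edS}), and the rest is $O(y_\tau^2)$ at each loop order.

\end{document}
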